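\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bF}{{\bf F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Logistic populations stirred by chaotic flows: \\ exact scaling exponents near extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small-scale structure of a logistic population, advected by the
standard map over a fixed distribution of prey, is determined near
its extinction threshold. The prey distribution may be smooth or
discontinuous, and the local population dynamics may be chaotic.
For the randomly shifted standard map we prove that all structure
functions above any fixed positive order share one exponent
$\zeta$, once the population is close enough to the threshold. It
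solves $L(\zeta)=I$, where $L$ is the generalized Lyapunov exponent
of the flow, $I=-\ln\min_s\av{r^{-s}}$, and $r$ is the local growth
rate. For the deterministic map at large $K$ we obtain the exponent
$I/\ln(K/2)$ on a growing range of scales. The exponent vanishes
quadratically at the threshold. The usual estimate, a ratio of
Lyapunov exponents, therefore exceeds it by an unbounded factor.
\end{abstract}

\maketitle

{\bf
A population carried by a chaotic flow develops fine filaments.
Their roughness is commonly estimated by comparing the rate at which
a typical fluid parcel forgets its past concentration with the rate
at which parcels separate. We show that close to extinction the
roughness is set instead by rare parcels, which meet so little food
that they never become crowded and so never forget. This gives a
formula for the scaling exponents that involves only the food
distribution and the stretching statistics of the flow.
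}

\section{INTRODUCTION}

Plankton and other reacting substances form irregular patterns even
when the flow that stirs them is smooth. The irregularity of a
concentration field $C$ is measured by its structure functions
$S_q(\delta)\sim\delta^{\zeta_q}$, the mean $q$-th powers of its
increments over a distance $\delta$. A basic problem is to obtain
the exponents $\zeta_q$ from the flow and the population dynamics.

L\'opez, Hern\'andez-Garc\'\i a, Piro, Vulpiani and Zambianchi
\cite{lopez} studied this problem for predators that obey a logistic
map and are carried by the standard map across a strip of prey. As
the relative width $p$ of the strip grows, they found extinction,
then fractal patterns, and finally random ones. For the fractal
regime they proposed
\begin{equation}
\zeta_1\approx|\lambda^R|/\lambda^F,
\label{old}
\end{equation}
where $\lambda^R<0$ and $\lambda^F>0$ are the Lyapunov exponents of
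the reaction and of the flow. Their simulations with a smoothed
strip supported (\ref{old}), especially near the extinction
threshold $p_1$. They reported that it fails for a sharp strip, and
they left the multifractal corrections open.

Equation (\ref{old}) comes from the theory of linearly decaying
substances \cite{nlh}. Including the fluctuations of the stretching
rate \cite{chertkov98,nam,nlht} turns it into
\begin{equation}
\zeta_q=\min\{q,\,L^{-1}(q|\lambda^R|)\},
\label{old2}
\end{equation}
where $L$ is the generalized Lyapunov exponent defined in Section
II. Later work extended (\ref{old}) to interacting species
\cite{hln} and to delayed reactions \cite{tzella}, still describing
the reaction by its asymptotic exponent. Fluctuating local stability
is known to give further anomalous scaling, both in randomly forced
media without advection \cite{kuramoto} and for nonlinearly damped
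scalars \cite{chertkov99}. These arguments do not give the exponents
of the present model. For random logistic maps, Athreya and Dai
\cite{athreya} found the extinction threshold and Steinsaltz
\cite{steinsaltz} proved synchronization when $\lambda^R<0$, under
regularity conditions. Barrientos and Malicet \cite{bm} have
recently obtained exponential contraction in weighted distances. The
exponents $\zeta_q$ require the optimal rate of this contraction,
which their general theorem does not identify.

In this paper we prove that near extinction the exponents are given
by
\begin{equation}
L(\zeta_q)=I,\qquad I=-\ln\min_{s\ge0}\av{r^{-s}},
\label{new}
\end{equation}
where $r$ is the local growth rate and $\av{\cdot}$ is the spatial
average. Neither $q$ nor $\lambda^R$ appears. The result holds as
$\delta\to0$ for the standard map with random shifts. A version on a
long range of scales holds for the deterministic map at large $K$.
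It covers the smoothed strip for which (\ref{old}) was proposed, and
also sharp strips with any growth rate below $4$.

The reason for (\ref{new}) is simple. With probability about
$e^{-IT}$, the growth rates met by a parcel during $T$ steps have no
net effect. A dilute population then evolves linearly, and a
difference acquired before those steps survives them. The main work
is to show that no other history matters more, although the logistic
map folds and may be chaotic. Rates like $I$ are known from the
stochastic Verhulst equation \cite{schenzle} and from branching
processes in random environments \cite{abkv}, where the change of
measure used below is standard. Related large deviations describe
the zero sets of chaotically driven increasing concave maps
\cite{keller}.

Section II defines the model. Section III contains the estimates for
the random logistic map. The results on the predator field are
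stated and proved in Section IV and discussed in Section V.

\section{THE COUPLED MAPS AND THEIR STRUCTURE FUNCTIONS}

Let $\bx=(x,y)$ lie in the torus of side $2\pi$, and write
\[
\bF(x,y)=(x+K\sin(x+y),\;x+y),\qquad f_r(u)=ru(1-u).
\]
The predator concentration evolves according to
\begin{equation}
C(\bF_t(\bx),t+1)=f_{r(x)}\big(C(\bx,t)\big).
\label{model}
\end{equation}
The initial field is fixed and measurable, with values in a compact
subset of $(0,1)$. We consider two flows. The {\it deterministic}
one, $\bF_t=\bF$, is that of Ref.~\cite{lopez}. The {\it shifted}
one is
$\bF_t(\bx)=\bF(\bx+\boldsymbol\phi_t)+\boldsymbol\psi_t$, with all
the shifts independent and uniform on the torus. Random shifts are a
usual way of removing transport barriers \cite{pierre}.

We take increments across the strip and average them over distances
up to $\delta$:
\begin{equation}
S_q(\delta,t)=\frac1\delta\int_0^\delta
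\E\av{|C(x+h,y,t)-C(x,y,t)|^q}\,dh .
\label{sq}
\end{equation}
Here $\E$ averages over the shifts, if there are any. Since $0<C<1$,
$S_q$ decreases with $q$. Define
\[
\zeta_q^-=\liminf_{\delta\to0}
\frac{\ln\limsup_{t}S_q(\delta,t)}{\ln\delta},\qquad
\zeta_q^+=\limsup_{\delta\to0}
\frac{\ln\liminf_{t}S_q(\delta,t)}{\ln\delta},
\]
and write $\zeta_q$ when they agree.

The inverse map is $\bF^{-1}(x,y)=(x-K\sin y,\;y-x+K\sin y)$, with
Jacobian
\[
A(y)=\begin{pmatrix}1&-K\cos y\\-1&1+K\cos y\end{pmatrix}.
\]
For independent copies $A_k$ with $y$ uniform, and $z\ge0$, put
\[
L(z)=\lim_{n\to\infty}\frac1n\ln\E\|A_n\cdots A_1\|^z,\qquad
\lambda^F=\lim_{n\to\infty}\frac1n\E\ln\|A_n\cdots A_1\|.
\]
By subadditivity both limits exist and are infima. Let $K\ne0$. The
matrices $A(y)^{-1}A(y')$ are shears along $(1,0)$, and $A(y)$ moves
that direction. The group generated is thus noncompact and preserves
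no finite set of directions, so $\lambda^F>0$ by Furstenberg's
theorem \cite{furst}. The function $L$ is convex, $L(0)=0$, and
Jensen's inequality gives $L(z)\ge z\lambda^F$. Hence $L$ is
invertible. Since both limits are infima, $L(z)/z\to\lambda^F$ as
$z\to0$.

We call a profile $r(x)$ of bounded variation {\it admissible}, with
margin $a\in(0,1/2)$, if
\begin{equation}
a\le r\le4-a,\qquad \av r\le2-a,\qquad g\equiv\av{\ln r}>0,
\label{adm}
\end{equation}
and $r\le1-a$ on some arc of length $2\pi a$. The extinction
threshold is $g=0$. There are two main examples.

\begin{itemize}
\item[i)] {\it The sharp strip.} Here $r=r_1\in(1,4)$ for
$|x-\pi|\le\pi p$, and $r=1/2$ elsewhere. The threshold is
$p_1=\ln2/\ln(2r_1)$. The value of $\av r$ at $p_1$ increases with
$r_1$ and tends to $5/3$ as $r_1\to4$. So the profile is admissible,
with a fixed margin, for $p$ in an interval above $p_1$. One finds
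\begin{equation}
I=p_1\ln\frac{p_1}{p}+(1-p_1)\ln\frac{1-p_1}{1-p}.
\label{kl}
\end{equation}
\item[ii)] {\it The smoothed strip} of Ref.~\cite{lopez}. This is
the Fej\'er mean of order $10$ of the sharp strip with $r_1=4$. It
has $1/2<r<4$ and $\av r=(1+7p)/2$. The Fej\'er kernel, normalized
to mean one, is at most $2/11$ at distances beyond $\pi/2$. For
$p\le3/7$ this gives $r\le1/2+3/11$ on $|x|\le\pi/14$. The quantity
$g$ increases continuously with $p$, and by Jensen's inequality it
vanishes at some $p_1\le1/3$. The profile is admissible for
$p_1<p<3/7$, with a fixed margin near $p_1$.
\end{itemize}

Let $\nu$ be the law of $r(x)$ for uniform $x$. Put
$\rho_s=\av{r^{-s}}$, and let $s_*>0$ be its minimizer, so that
$\rho_{s_*}=e^{-I}$. We will use the tilted laws
$d\nu_s=r^{-s}d\nu/\rho_s$. Because $g>0$, the positive part of
$\ln r$ has mean at least $a^2$, and so $\nu(r\ge1)\ge a^2/2$. For
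$0\le s\le1$ the density of $\nu_s$ is nonincreasing in $r$ and at
least $a/4$. Therefore
\begin{equation}
\int r\,d\nu_s\le2-a,\qquad
\nu_s(r\le1-a)\ge\pi_0,\qquad \nu_s(r\ge1)\ge\pi_0,
\label{tilt}
\end{equation}
with $\pi_0=a^3/8$. The second derivative of $\ln\rho_s$ is the
variance of $\ln r$ under $\nu_s$, which (\ref{tilt}) bounds from
below. Taylor's formula then gives, as $g\to0$ at fixed margin,
\begin{equation}
s_*=\frac g{\sigma^2}+O(g^2),\qquad
I=\frac{g^2}{2\sigma^2}+O(g^3),
\label{smallg}
\end{equation}
where $\sigma^2$ is the variance of $\ln r$ under $\nu$.

We put $b=1-a/4$ and $M=1/(1-b)$. After one step all concentrations
lie in $(0,b]$. The letters $B$ and $c$ denote positive constants
that may change from line to line.

\section{LOSS OF MEMORY IN THE RANDOM LOGISTIC MAP}

In this section the growth rates at successive steps are independent
with law $\nu$.

\subsection{The reaction Lyapunov exponent}

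Athreya and Dai \cite{athreya} proved that a stationary law on
$(0,1)$ exists if $g>0$ and $\av{|\ln(4-r)|}<\infty$. They also
proved that any stationary law on $(0,1)$ satisfies
$\E\ln(1-C)=-g$. Its Lyapunov exponent is
$\lambda^R=g+\frac12\E\ln W$, where $W=(1-2C)^2$. Criteria for
$\lambda^R<0$ that allow $r>3$ go back to Steinsaltz
\cite{steinsaltz}. To compare (\ref{new}) with (\ref{old}) we need a
quantitative bound, which is quickly derived.

The weighted arithmetic--geometric mean inequality gives
\[
1-f_r(C)=1-\frac r4+\frac r4W\ge W^{r/4}.
\]
Taking logarithms and using stationarity,
$-g\ge\frac14\av r\,\E\ln W$. Hence
\begin{equation}
\lambda^R\le-\left(\frac2{\av r}-1\right)g .
\label{lyap}
\end{equation}
For admissible profiles $\lambda^R$ is thus negative, and
$|\lambda^R|\ge ag/2$.

The argument also allows $r=4$. For the two values $1/2$ and $4$ we
have $1-f_4(C)=W$, so in addition $-g<p\,\E\ln W$. Any stationary
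law on $(0,1)$ then has $\lambda^R<0$ if $p<3/7$, and $\lambda^R>0$
if $p\ge1/2$. This agrees with the change of sign at
$p_2\simeq0.48$ reported in Ref.~\cite{lopez}.

\subsection{Contraction of intervals}

For an interval $J=[u,v]\subset(0,b]$ define
\[
V(J)=\frac{v-u}{\sqrt{uv}\,(2-u-v)} .
\]
Its length satisfies $|J|\le2V(J)$. Differentiating $\ln V$ shows
that $V$ increases with $v$ and decreases with $u$. Let
$J_n=[u_n,v_n]$ be the image of $J_0$ after $n$ random steps.

\medskip\noindent{\bf Lemma 1.} {\it There is $\eta_0\in(0,1]$,
depending only on $a$, with the following property. For each
$0<\eta\le\eta_0$ there are $s_0\in(0,1]$ and $B$, depending only on
$a$ and $\eta$, such that
\begin{equation}
\E|J_n|^\eta\le B\rho_s^n\,V(J_0)^\eta\,u_0^{-s}
\label{contr}
\end{equation}
for all $n$, all $J_0\subset(0,b]$ and all $0\le s\le s_0$. If
$r\le2$ and $v_0\le1/2$, then (\ref{contr}) holds whenever
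$0\le s\le\eta\le1$.}
\medskip

It is essential that $s_0$ does not depend on $g$. By
(\ref{smallg}), near the threshold we may then take $s=s_*$ and
obtain the rate $I$.

\medskip\noindent{\it Proof.} Let $X_n=\sum_{k<n}v_k$, which
measures the crowding experienced so far. We will find $\gamma>0$
and $B$ such that
\begin{equation}
\E_s\big[e^{\gamma X_n}V(J_n)^\eta\big]\le B\,V(J_0)^\eta ,
\label{clock}
\end{equation}
where $\E_s$ refers to growth rates with law $\nu_s$, $0\le s\le1$.
Only (\ref{tilt}) and $a\le r\le4-a$ will be used for this.

{\it Step 1: one iteration.} If $1/2$ is interior to $J$, let
$\hat J$ be the longer of the two pieces into which it cuts $J$
(either one in case of a tie). Otherwise let $\hat J=J$. Then
$f_r(J)=f_r(\hat J)$, $V(\hat J)\le V(J)$, and
$\max\hat J\ge\frac12\max J$. Write $\hat J=[u,v]$, $w=1-u-v$,
$d=v-u$ and $R=\sqrt{w^2+d^2}$. We have
\begin{equation}
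1-R^2=2u(1-u)+2v(1-v)\ge(\max J)/M .
\label{R}
\end{equation}
The map $f_r$ is monotone on $\hat J$, and
$|f_r(v)-f_r(u)|=rd|w|$. Using $4(1-u)(1-v)=(1+w)^2-d^2$, we find
\begin{equation}
\frac{V(f_r\hat J)}{V(\hat J)}=\frac{G}{1-\frac r4(1-R^2)},\qquad
G=\frac{|w|(1+w)}{\sqrt{(1+w)^2-d^2}} .
\label{ratio}
\end{equation}
The first denominator on the right is at least $1/M$. Moreover,
\[
G^2=w^2\left(1+\frac{d^2}{4(1-u)(1-v)}\right)
=R^2-\frac{d^2(1+2w-d^2)}{4(1-u)(1-v)} .
\]
So $G\le R(1+Md)$ always, and one step multiplies $V$ by at most
$M(1+M)$. If $\hat J\subset(0,1/2]$, then $w\ge0$ and $G\le R$.

We now estimate $H=R^\eta\,\E_s[1-\frac r4(1-R^2)]^{-\eta}$. Put
$\beta=(2-a)/4<1/2$, and choose $\eta_0\le1$ with
$(2M)^{-\eta_0}\ge2\beta$. If $R\le1/(2M)$, then $H\le2^{-\eta}$.
Otherwise $R^\eta\ge2\beta$. Bounding the convex function of $r$ by
its chord over $[0,4]$ then gives
\begin{align*}
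H&\le(1-\beta)R^\eta+\beta R^{-\eta}
=1-(1-R^\eta)(1-\beta-\beta R^{-\eta})\\
&\le1-\left(\tfrac12-\beta\right)\tfrac\eta2\,(1-R^2).
\end{align*}
By (\ref{R}), in both cases $H\le e^{-2\gamma_0\max J}$ for some
$\gamma_0(a,\eta)>0$.

Choose $d_0>0$ with $(1+Md_0)^\eta\le e^{\gamma_0/2}$. Call $J$
{\it exceptional} if $\hat J\subset[1/2,b]$ and $|\hat J|>d_0$. For
every other interval we have shown that
\begin{equation}
\E_sV(f_rJ)^\eta\le e^{-\gamma_0\max J}\,V(J)^\eta .
\label{drift}
\end{equation}
An exceptional interval lies in $[1-b,b]$, and so satisfies
$d_0/2\le V(J)\le M^2$.

{\it Step 2: the first exceptional time.} Let $\tau\ge0$ be the
first time at which $J_n$ is exceptional. By (\ref{drift}),
$e^{\gamma_0X_n}V(J_n)^\eta$, stopped at $\tau$, is a nonnegative
supermartingale. Hence
\begin{align}
\E_s\big[e^{\gamma_0X_n}V(J_n)^\eta;\,n<\tau\big]&\le V(J_0)^\eta,
\label{stop1}\\
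\E_s\big[e^{\gamma_0X_\tau};\,\tau<\infty\big]
&\le\big(2V(J_0)/d_0\big)^\eta .
\label{stop2}
\end{align}

{\it Step 3: escape from the exceptional set.} Let $J_0$ be
exceptional. At each step require $r\le1$ if $v_k>1/8$, and $r\ge1$
otherwise. Each requirement has conditional probability at least
$\pi_0$. While they are met, $v_k\le1/2$ for $k\ge1$. A step of the
first kind leaves $v_{k+1}\ge a/(8M)$, and a step of the second kind
gives $1/v_{k+1}\le1/v_k+2$. Thus $v_k\ge1/(B+2k)$.

For intervals in $(0,1/2]$, one step multiplies $(v-u)/\sqrt{uv}$ by
\begin{equation}
\frac{1-u-v}{\sqrt{(1-u)(1-v)}}\le\sqrt{(1-u)(1-v)}\le e^{-v/2}.
\label{low}
\end{equation}
The quantity $(v-u)/\sqrt{uv}$ is comparable to $V$, and
$\sum_k1/(B+2k)$ diverges. So there is $N_0(a,\eta)$ such that
$(2V(J_{N_0})/d_0)^\eta\le1/2$ with probability at least
$\pi_0^{N_0}$.

Let $\tau'$ be the first exceptional time that is at least $N_0$.
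Applying (\ref{stop2}) at time $N_0$, when $V$ is still bounded, we
get
\[
\Prob_s(\tau'<\infty)\le1-\tfrac12\pi_0^{N_0},\qquad
\E_s\big[e^{\gamma_0X_{\tau'}};\,\tau'<\infty\big]\le B .
\]
By H\"older's inequality, a sufficiently small
$\gamma(a,\eta)\in(0,\gamma_0)$ gives
\[
\E_s\big[e^{\gamma X_{\tau'}};\,\tau'<\infty\big]\le
B^{\gamma/\gamma_0}
\big(1-\tfrac12\pi_0^{N_0}\big)^{1-\gamma/\gamma_0}
\equiv\vartheta<1 .
\]

{\it Step 4: summing over returns.} For general $J_0$ let
$\tau_0=\tau$, and let $\tau_{j+1}$ be the first exceptional time
that is at least $\tau_j+N_0$. The strong Markov property,
(\ref{stop2}) and Step 3 give
\[
\E_s\big[e^{\gamma X_{\tau_j}};\,\tau_j<\infty\big]
\le B\vartheta^jV(J_0)^\eta .
\]
Starting from an exceptional interval, we have
$\E_s[e^{\gamma X_m}V(J_m)^\eta;\,m<\tau']\le B$ for every $m$. This
follows from the bounded growth of $V$ when $m\le N_0$, and from
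(\ref{stop1}) afterwards. The event $\tau_j\le n<\tau_{j+1}$ thus
contributes at most $B\vartheta^jV(J_0)^\eta$ to (\ref{clock}).
Summing over $j$ and adding (\ref{stop1}) proves (\ref{clock}).

{\it Step 5: removing the tilt.} A step with rate $r$ gives
$v_{k+1}\ge rv_k(1-v_k)\ge rv_ke^{-Mv_k}$. The product $\Pi_n$ of
the first $n$ growth rates is therefore at most $e^{MX_n}/v_0$. For
$s\le s_0=\min(1,\gamma/M)$,
\[
\E V(J_n)^\eta=\rho_s^n\,\E_s\big[\Pi_n^sV(J_n)^\eta\big]
\le B\rho_s^nV(J_0)^\eta v_0^{-s},
\]
which implies (\ref{contr}).

Finally, suppose $r\le2$ and $v_0\le1/2$. All the intervals then lie
in $(0,1/2]$. One step multiplies $1/u-1/v$ by
$(1-u-v)/[r(1-u)(1-v)]\le1/r$, and by (\ref{low}) it does not
increase $(v-u)/\sqrt{uv}$. Both quantities are at least $v-u$.
Multiplying their powers $s$ and $\eta-s$ gives (\ref{contr}).
\hfill$\square$

\subsection{Two parcels with different histories}

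Let $(r_k,r_k')$, $1\le k\le t$, be independent pairs. Both members
of a pair have law $\nu$, but their joint law may depend on $k$. The
index counts steps into the past. Put
$\Phi_k=f_{r_1}\circ\cdots\circ f_{r_k}$ and define $\Phi_k'$ in the
same way. The present concentrations are $C=\Phi_t(C_0)$ and
$C'=\Phi_t'(C_0')$. The starting values are independent of the pairs
and lie in a fixed compact subset of $(0,\frac14\sup r]$.

For $u\le b$ we have
\begin{equation}
\frac1{f_r(u)}=\frac1r\left(\frac1u+\frac1{1-u}\right)
\le\frac1r\left(\frac1u+M\right).
\label{recip}
\end{equation}
If $0<s\le\min(1,s_*)$, then $\rho_s<1$ and
$\E f_r(u)^{-s}\le\rho_s(u^{-s}+M^s)$. The moments of order $-s$ of
both concentrations are therefore bounded uniformly in time.

\medskip\noindent{\bf Lemma 2.} {\it
\begin{itemize}
\item[i)] If (\ref{contr}) holds for $\eta$ and $s$, with
$0<s\le s_*$, then
\begin{equation}
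\E|C-C'|^\eta\le B\rho_s^t
+B\sum_{k=1}^t\rho_s^k\,\big(\E|r_k-r_k'|\big)^\eta .
\label{upper}
\end{equation}
\item[ii)] There are $\epsilon_0,B_0>0$, depending only on $\nu$,
with the following property. Let $0<\epsilon\le\epsilon_0$,
$\kappa>0$ and $T+10\le t$, and suppose that
\begin{align}
\Prob\big(|\ln(r_k/r_k')|>\epsilon\big)&\le\epsilon
\qquad(k<T),\label{h1}\\
\E|r_T-r_T'|&\ge\kappa,\label{h2}\\
\Prob(r_k\le1-a,\ r_k'\le1-a)&\ge a^2\qquad(k\le T+10).\label{h3}
\end{align}
If $T$ exceeds a bound that does not depend on $t$ or on the joint
laws, then for every $q>0$
\begin{equation}
\E|C-C'|^q\ge e^{-[I+(1+q)B_0\epsilon]T}.
\label{lower}
\end{equation}
\end{itemize}}

\noindent{\it Proof of i).} Starting from $C'$, replace $r_k'$ by
$r_k$ for $k=1,2,\dots,t$ in turn, and then $C_0'$ by $C_0$. The
$k$-th replacement changes the result by at most $|\Phi_{k-1}(J)|$.
Here $J$ has endpoints $f_{r_k}(u)$ and $f_{r_k'}(u)$, and $u$ is
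the primed concentration before that step. The map $\Phi_{k-1}$, the
pair $(r_k,r_k')$ and the value $u$ are independent. Also
$V(J)\le B|r_k-r_k'|$, $\min J\ge au/M$ and $\E u^{-s}\le B$. Lemma
1 and Jensen's inequality give the $k$-th term of (\ref{upper}). The
last replacement contributes $B\rho_s^t$. The terms may be added
because $\eta\le1$.

\medskip\noindent{\it Proof of ii).} We impose independent
conditions before, after and at step $T$.

{\it Before step $T$.} By the moment bound, the unprimed
concentration entering step $T+10$ exceeds a fixed positive constant
with probability at least $1/2$. Require $r_k,r_k'\le1-a$ for
$T<k\le T+10$. Each of these steps adds at least one to both
reciprocal concentrations. So, with probability at least $a^{20}/2$,
the concentrations produced by step $T$ are $r_T\chi$ and
$r_T'\chi'$, where $\chi,\chi'\le1/10$ and $\chi\ge c$. The numbers
$\chi,\chi'$ depend only on the earlier history.

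{\it After step $T$.} During the next $\ell$ steps require again
$r_k,r_k'\le1-a$. During the remaining $n=T-1-\ell$ steps require
$|\ln(r_k/r_k')|\le\epsilon$. Require also that the partial sums of
$\ln r_k$ over these $n$ steps, in chronological order, stay in
$[-B_1\epsilon T,B_1\epsilon T]$.

To choose $B_1$, weight each of the last $n$ pairs by
$r_k^{-s_*}/\rho_{s_*}$, which makes $\ln r_k$ centered. By
(\ref{h1}), the conditions on the ratios have weighted probability
at least $(1-B\epsilon)^n$. Conditioning on them keeps the pairs
independent and moves each mean by at most $B\epsilon$. For a
suitable $B_1(\nu)$ and large $T$, Kolmogorov's inequality shows
that the condition on partial sums then has probability at least
$1/2$. Removing the weight costs the factor
$\rho_{s_*}^n\prod r_k^{s_*}\ge e^{-IT-s_*B_1\epsilon T}$.

Take $\ell=\lceil(B_1+2)\epsilon T/a\rceil$, which is less than
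$T-1$ when $\epsilon_0$ is small and $T$ is large. By (\ref{h3}),
all the conditions after step $T$ hold with probability at least
$e^{-(I+B\epsilon)T}$. When they do, an orbit of either sequence
that starts in $[0,2/5]$ stays there, and is below $e^{-\epsilon T}$
during the last $n$ steps. Both $\Phi_{T-1}$ and $\Phi_{T-1}'$ are
then increasing on $[0,2/5]$. On that interval
\begin{equation}
\frac{d\Phi_{T-1}}{du}\ge(a/5)^\ell e^{-B_1\epsilon T}
(1-2e^{-\epsilon T})^T\ge e^{-B\epsilon T}.
\label{deriv}
\end{equation}

{\it At step $T$.} Since $r_T$ and $r_T'$ have the same mean,
(\ref{h2}) gives $\Prob(r_T-r_T'\ge\kappa/4)\ge\kappa/16$. Hence,
for some multiple $\theta$ of $\kappa/8$, the event
$E_+=\{r_T'\le\theta,\ r_T\ge\theta+\kappa/8\}$ has probability at
least $c(\kappa)>0$. The event $E_-=\{r_T\le\theta<r_T'\}$ is at
least as probable, because equality of the two marginal laws gives
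$\Prob(E_-)=\Prob(r_T'\le\theta<r_T)$. Monotonicity now yields
\begin{align*}
C-C'&\ge\Phi_{T-1}\big((\theta+\kappa/8)\chi\big)
-\Phi_{T-1}'(\theta\chi')&&\text{on }E_+,\\
C-C'&\le\Phi_{T-1}(\theta\chi)-\Phi_{T-1}'(\theta\chi')
&&\text{on }E_- .
\end{align*}
By (\ref{deriv}), the right-hand sides differ by at least
$c\kappa e^{-B\epsilon T}$. So, given all the other steps, $|C-C'|$
is at least half of this on one of the two events. Multiplying the
three probabilities, and absorbing constants for large $T$, proves
(\ref{lower}). \hfill$\square$

\section{SCALING OF THE PREDATOR FIELD}

We now return to the advected population (\ref{model}).

\medskip\noindent{\bf Theorem 1.} {\it Consider the shifted flow
with $K\ne0$ and an admissible profile. Let $\zeta$ solve
$L(\zeta)=I$.
\begin{itemize}
\item[i)] For every $q>0$,
$\;0<\zeta_q^-\le\zeta_q^+\le\zeta\le I/\lambda^F$.
\item[ii)] For every $q_0>0$ there is $g_0(a,K,q_0)>0$ such that, if
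$g<g_0$, then $\zeta_q=\zeta$ for all $q\ge q_0$.
\item[iii)] If $r\le2$ and $\max(s_*,\zeta)\le1$, then
$\zeta_q=\zeta$ for all $q\ge\max(s_*,\zeta)$.
\end{itemize}}

\noindent{\bf Theorem 2.} {\it Consider the deterministic flow and a
fixed admissible profile. Let $K\to\infty$, with $t\ge\ln K$
arbitrary and
\begin{equation}
\frac{\ln(1/\delta)}{\ln K}\to\infty,\qquad
\frac{\ln(1/\delta)}{(\ln K)^2}\to0 .
\label{window}
\end{equation}
For every $q_0>0$ there is $g_0(a,q_0)>0$ such that, if $g<g_0$ and
$q\ge q_0$,
\begin{equation}
\frac{\ln S_q(\delta,t)}{\ln\delta}=\frac{I+o(1)}{\ln(K/2)} .
\label{det}
\end{equation}
The same holds if $r\le2$ and $s_*\le\min(q,1)$. The inequality
$\le$ in (\ref{det}) holds for every admissible profile and every
$q>0$.}
\medskip

By (\ref{smallg}), the exponent in Theorem 1 behaves near extinction
as
\begin{equation}
\zeta=\frac{g^2}{2\sigma^2\lambda^F}\,(1+o(1)).
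\label{quad}
\end{equation}
For the sharp strip the leading term is
$(p-p_1)^2/[2p_1(1-p_1)\lambda^F]$. In contrast, (\ref{lyap}) shows
that (\ref{old}) and (\ref{old2}) predict values at least of order
$g$. Their ratio to the true exponent diverges as $p\downarrow p_1$,
for both strips of Section II.

The discrepancy is already present at a finite distance from the
threshold. Take the sharp strip with $p=0.37$ and $r_1$ just below
$4$. Then (\ref{kl}) gives $I<0.00294$, while (\ref{lyap}) gives
$|\lambda^R|>0.0087$. By Theorem 1 i), $|\lambda^R|/\lambda^F$ is
more than $2.9$ times $\zeta_1^+$.

Part iii) gives explicit ranges of equality. For the sharp strip
with $r_1=2$ we have $s_*=\frac12\log_2[p/(1-p)]$. If
$\lambda^F\ge\ln(5/4)$, it follows that
\[
L(\zeta_q)=-\tfrac12\ln[4p(1-p)]\qquad
\text{for all }q\ge1\text{ and }\tfrac12<p\le\tfrac45 .
\]

The two theorems are proved in the following subsections.

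\subsection{Case of the shifted flow}

Follow backwards two parcels that are separated by $\bh_0=(h,0)$ at
time $t$. Let $\bx_k$ be the position of the first one $k$ steps
earlier. Let $\bw_k$ be the point obtained from $\bx_k$ by undoing
the shift $\boldsymbol\psi$. Each of
$\bw_0,\bx_1,\bw_1,\bx_2,\dots$ contains a fresh uniform shift, so
these points are independent and uniform. The separation, lifted to
the plane, obeys
\[
\bh_{k+1}=\bF^{-1}(\bw_k+\bh_k)-\bF^{-1}(\bw_k)
\]
and depends only on the $\bw$'s. Write $\bh_k=(\xi_k,\upsilon_k)$.
Given the $\bw$'s, the pairs $r_k=r(x_k)$, $r_k'=r(x_k+\xi_k)$ are
independent with marginals $\nu$. Lemma 2 thus applies
conditionally, with the concentrations at time one as starting
values. Bounded variation gives
$\E(|r_k-r_k'|\mid\bw)\le B\min(|\bh_k|,1)$.

We control the separation through its powers, in the manner of
Baxendale and Stroock \cite{bs}. For ${\bf v}\ne0$, the vector
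$A_2A_1{\bf v}$ is not confined to a line. By compactness,
$\E|PA_2A_1{\bf v}|^z\ge c\|P\|^z|{\bf v}|^z$ for all matrices $P$
and vectors ${\bf v}$. Hence $\E|A_m\cdots A_1{\bf v}|^z$ grows at
the rate $L(z)$, uniformly over unit vectors. For fixed $m$, the
relative error of linearizing $m$ steps tends to zero with the
separation. So for any $z,\epsilon'>0$ there are $m$ and $h_*>0$
such that
\begin{equation}
e^{m[L(z)-\epsilon']}\le
\frac{\E\big(|\bh_{k+m}|^z\mid\bh_k\big)}{|\bh_k|^z}
\le e^{m[L(z)+\epsilon']}
\qquad\text{if }0<|\bh_k|\le h_* .
\label{block}
\end{equation}
We may decrease $h_*$ without changing $m$.

{\it Upper bound on $S_q$.} Take $\eta\le q$ and $s$ as in Lemma 2
i). Take $0<z\le\eta$ and $\epsilon'>0$ with
$L(z)+\epsilon'<-\ln\rho_s$. In $m$ steps the mean of
$\min(|\bh_k|,h_*)^z$ grows by a factor of at most
$e^{m[L(z)+\epsilon']}$. This follows from (\ref{block}) when
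$|\bh_k|\le h_*$, and is trivial otherwise. Then (\ref{upper}) gives
\[
\E|C-C'|^q\le B\rho_s^t
+Bh^z\sum_k\rho_s^ke^{k[L(z)+\epsilon']}\le B\rho_s^t+Bh^z .
\]
Averaging over $h\le\delta$, we obtain
\begin{equation}
\zeta_q^-\ge\min\{\eta,\,L^{-1}(-\ln\rho_s)\}>0 .
\label{zminus}
\end{equation}

For part ii) take $\eta=\min(q_0,\eta_0)$. When $g$ is small,
(\ref{smallg}) gives $s_*\le s_0$ and $\zeta\le I/\lambda^F\le\eta$.
With $s=s_*$, (\ref{zminus}) becomes $\zeta_q^-\ge\zeta$. For part
iii) take $\eta=\max(s_*,\zeta)$ and $s=s_*$, using the last
statement of Lemma 1.

{\it Lower bound on $S_q$.} Fix $z>\zeta$ and $\mu$ with
$I<\mu<L(z)$. Use (\ref{block}) with $\epsilon'=L(z)-\mu$, and
choose $\epsilon\le\epsilon_0$ with $I+(1+q)B_0\epsilon\le\mu$. Let
$T_0$ be the first multiple of $m$ at which $|\bh_k|>h_*$. Along
multiples of $m$, the process $e^{-\mu k}|\bh_k|^z$ stopped at $T_0$
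is a bounded submartingale. It tends to zero if $T_0=\infty$.
Therefore
\begin{equation}
\E\big[e^{-\mu T_0};\,T_0<\infty\big]\ge ch^z .
\label{exit}
\end{equation}

Put $T=T_0+1$. The horizontal separation satisfies
\[
\xi_{k+1}=\xi_k-2K\sin(\upsilon_k/2)\cos(y+\upsilon_k/2),
\]
where $y$ is a fresh uniform angle. With probability $1/3$ the
cosine has modulus at least $1/2$ and the sign for which the two
terms add. Thus $|\xi_T|\ge ch_*$ with conditional probability at
least $1/3$. Also $|\bh_k|\le Bh_*$ for all $k\le T+10$, with $B$
independent of $h_*$.

For $h_*$ small enough, (\ref{h1}) then follows from bounded
variation, and (\ref{h3}) from the arc on which $r\le1-a$. The
function $\xi\mapsto\av{|r(x+\xi)-r(x)|}$ is continuous. Its zeros
form a proper closed subgroup of the circle, which is finite. So for
small $h_*$ it has a positive minimum $\kappa$ on
$ch_*\le|\xi|\le Bh_*$, and this gives (\ref{h2}). Finally,
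$T\to\infty$ uniformly as $h\to0$.

Lemma 2 ii) and (\ref{exit}) now give
\[
\liminf_{t\to\infty}\E|C-C'|^q\ge
\tfrac13\,\E\big[e^{-\mu(T_0+1)};\,T_0<\infty\big]\ge ch^z .
\]
Averaging over $h$ with Fatou's lemma, and letting
$z\downarrow\zeta$, we get $\zeta_q^+\le\zeta$. This completes the
proof of Theorem 1. \hfill$\square$

\subsection{Case of the deterministic flow}

Put $n_\delta=\ln(1/\delta)/\ln K$, so that $n_\delta\to\infty$ and
$n_\delta=o(\ln K)$. Equation (\ref{det}) says that
$S_q=e^{-[I+o(1)]n_\delta}$. We call an error {\it negligible} if it
is $O(e^{Bn_\delta}K^{-c})$. Such an error is eventually smaller
than $e^{-\Lambda n_\delta}$ for every fixed $\Lambda$. All the
numbers of steps $n$, $\ell$, $N$ below are $O(n_\delta)$.

Write $(x_k,y_k)=\bF^{-k}(\bx)$ and $r_k=r(x_k)$, and define
$\Phi_k$ as before. Then
\[
x_k=y_{k-1}-y_k,\qquad y_{k+1}=2y_k-y_{k-1}+K\sin y_k .
\]
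For uniform $\bx$ the pair $(y_0,y_1)$ is uniform. A horizontal
displacement keeps $y_0$ fixed and changes $y_1$ by the opposite
amount. We therefore use $Y=y_1$ as the coordinate on a horizontal
line.

{\it Step 1: comparison with independent growth rates.} We use the
familiar method of cutting expanded curves into short pieces; see,
for example, Ref.~\cite{blumenthal}. Divide the circle into
$Q=\lceil K^{1/2}\rceil$ cells of length $\omega=2\pi/Q$. Call a
cell {\it regular} if $|\cos y|\ge K^{-1/4}$ on it. All but a
fraction $O(K^{-1/4})$ of the cells are regular. On a regular cell,
$\cos y$ is constant up to a factor $1+O(K^{-1/4})$.

Fix $y_0$. The {\it segments} of order one are the regular cells in
the variable $Y$. The segments of order $k+1$ are those subintervals
of a segment of order $k$ that $y_{k+1}$ maps bijectively onto a
regular cell. Let $D_j=dy_j/dY$, so that $D_0=0$, $D_1=1$ and
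$D_{j+1}=(2+K\cos y_j)D_j-D_{j-1}$. On a segment of order $k$,
induction gives
\begin{equation}
|D_{j+1}/D_j-K\cos y_j|\le3\qquad(1\le j\le k).
\label{cone}
\end{equation}
Thus $D_{k+1}$ is constant on the segment up to a factor
$1+O(kK^{-1/4})$. Also, $y_{k+1}$ travels monotonically a distance
of at least $\omega K^{3/4}/2\ge K^{1/4}$. The subsegments mapped
onto any given regular cell therefore occupy a fraction
$[1+O(kK^{-1/4})]/Q$ of the segment.

Multiply these fractions. Given a segment of order $k$, the cells of
$y_{k+1},\dots,y_N$ are independent and uniform, up to an error
$O(N^2K^{-1/4})$ in total variation. The same holds for
$y_1,\dots,y_N$ without conditioning. The segments of order $N$ fill
all but a fraction $O(N^2K^{-1/4})$ of the circle.

We can consequently couple the orbit to independent uniform angles
$U_0=y_0,U_1,\dots,U_N$, so that $U_k$ and $y_k$ share a cell for
every $k$, except with negligible probability. The rates
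$\tilde r_k=r(U_{k-1}-U_k)$ are independent with law $\nu$. The mean
oscillation of $r$ over a uniformly placed arc of length $O(\omega)$
is $O(\omega)$, so $\E|r_k-\tilde r_k|$ is negligible. Changing the
rates changes $\Phi_N$ by at most $4^N\sum_k|r_k-\tilde r_k|$,
uniformly on $[0,1]$. In the averages below we may thus replace
$r_k$ by $\tilde r_k$ with negligible error.

{\it Step 2: the remote past.} Let $C^{(N)}=\Phi_N(1/4)$. We claim
that for any $\Lambda,\eta>0$ there is $N=O(n_\delta)$, with
$N\ge3n_\delta$, such that for large $K$
\begin{equation}
\av{|C(\cdot,t)-C^{(N)}|^\eta}\le e^{-\Lambda n_\delta}
\qquad\text{for all }t>N .
\label{remote}
\end{equation}
It suffices to treat $\eta\le\eta_0$. Note that $t\ge\ln K$ implies
$t>N$ for large $K$.

Let $\Psi=\max\{0,\,g\ell/2-\sum_{k\le\ell}\ln r_k\}$. By Step 1 and
Hoeffding's inequality, $\av\Psi\le B\ell e^{-c\ell}$ up to a
negligible error. Apply the maximal ergodic inequality to the
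area-preserving map $\bF^{-\ell}$; this does not require ergodicity.
Outside a set of relative area $4\av\Psi/(g\ell)$, all the ergodic
averages of $\Psi$ are at most $g\ell/4$. There we have
$\sum_{k\le j\ell}\ln r_k\ge jg\ell/4$ for every $j$, and hence
$r_1\cdots r_k\ge e^{gk/4-B\ell}$ for every $k$. Iterating
(\ref{recip}) gives, at these points and at all times,
\[
\frac1C\le B\sum_{k\ge1}\frac1{r_1\cdots r_k}\le e^{B\ell}.
\]

Use this bound at the point $\bF^{-N}(\bx)$ and time $t-N$. Outside
a set of the same small area, both $C(\bx,t)$ and $C^{(N)}$ lie in
$\Phi_N([e^{-B\ell},b])$. Step 1 and Lemma 1, with
$s=\min(s_0,s_*)$, bound the left side of (\ref{remote}) by
\[
Be^{-c\ell}+e^{B\ell}\rho_s^N
\]
plus a negligible error. Take $\ell$ to be a large multiple of
$n_\delta$, and then $N$ a large multiple of $\ell$. This proves
(\ref{remote}).

{\it Step 3: upper bound on $S_q$.} Under either hypothesis for
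equality in (\ref{det}), Lemma 1 holds with $s=s_*$ and some
$\eta\le q$. Fix a small $\epsilon>0$, put
$n=\lfloor(1-\epsilon)n_\delta\rfloor$, and take $\Lambda>I$ in
(\ref{remote}). Apply (\ref{upper}) to two histories of length $N$
that agree for $k\le n$ and are independent for $k>n$. The result is
at most $Be^{-In}$. By Fubini's theorem we can fix the older part of
the second history and keep this bound. With Steps 1 and 2, this
gives a constant $u_*$ such that
\begin{equation}
\av{|C(\cdot,t)-\Phi_n(u_*)|^\eta}\le Be^{-In}.
\label{approx}
\end{equation}

During $n$ backward steps, two points at distance at most $\delta$
stay within $\delta(2K+3)^n\le1/K$ of each other. Since $x_k$ is
uniform and $r$ has bounded variation, their growth rates differ by
$O(1/K)$ in the mean. The increments of $\Phi_n(u_*)$ are therefore
negligible in the mean. Applying (\ref{approx}) at both points gives
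$S_q\le S_\eta\le Be^{-In}$.

{\it Step 4: lower bound on $S_q$.} Here the profile is any
admissible one, and it suffices to treat $q\ge1$. Put
$n=\lceil(1+\epsilon)n_\delta\rceil+1$. By (\ref{cone}), the segment
of order $n$ containing $Y$ has length at most
$\omega\prod_{j=1}^{n-1}4/(K|\cos U_j|)$ when the coupling succeeds.
Since $\E|\cos U|^{-1/2}<\infty$, Markov's inequality shows that
this exceeds $\omega\delta$ with probability at most
$B^nK^{-\epsilon n_\delta/2}$, which is negligible.

Divide the circle into equal arcs of length between $\delta/2$ and
$\delta$. Segments shorter than $\omega\delta$ that cross an
endpoint of an arc occupy a fraction $O(\omega)$. So, outside an
event of negligible probability, a uniform $Y$ belongs to a segment
of order $n$ that lies in one arc.

Choose $Y'$ uniformly in the arc of $Y$. Independently, choose $Y''$
uniformly in the segment of $Y$, and put $Y''=Y$ on the negligible
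event. The pairs $(Y,Y')$ and $(Y'',Y')$ have the same law.
Averaging also over $y_0$, and using (\ref{sq}),
\[
\E|C(Y)-C(Y'')|^q\le2^{q+1}\,\E|C(Y)-C(Y')|^q
\le2^{q+3}S_q(\delta,t).
\]

On the left, (\ref{remote}) lets us replace $C$ by $C^{(N)}$ with an
error $O(e^{-\Lambda n_\delta})$, where $\Lambda$ is as large as we
wish. Given their segment, $Y$ and $Y''$ are independent. By Step 1,
their growth rates can be replaced by independent pairs whose two
members coincide for $k\le n$ and are independent for $k>n$. These
pairs satisfy (\ref{h1})--(\ref{h3}) with $T=n+1$ and a fixed
$\kappa>0$. Lemma 2 ii) gives
\[
S_q(\delta,t)\ge c\,e^{-[I+(1+q)B_0\epsilon](n+1)} .
\]
Letting $\epsilon\to0$ in Steps 3 and 4 proves Theorem 2.
\hfill$\square$

\section{DISCUSSION}

For the shifted flow, every admissible prey distribution produces a
fractal field, in the sense that its structure functions lie between
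two positive powers of the distance. The exponents remain bounded as
the order grows, in contrast with (\ref{old2}). Near extinction they
collapse to the single value $L^{-1}(I)$. The prey distribution
enters this value only through its one-point law, so smooth and
sharp strips obey the same formula. The deterministic standard map
gives the corresponding result at large $K$, uniformly in time.

These are asymptotic statements, and they do not conflict with the
agreement with (\ref{old}) found at finite resolution in
Ref.~\cite{lopez}. The rare histories last about
$\ln(1/\delta)/\lambda^F$ steps. We expect, without proof, that
their exponential cost becomes visible only when this time is large
compared with $1/I$. Near the threshold this requires very small
scales, which diffusion may remove.

Several questions remain. When $r$ exceeds $2$, our proof gives no
useful numerical value of $g_0$, and away from the threshold we have
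only the bounds of Theorem 1 i). The sharp strip with $r_1$ exactly
equal to $4$ is not covered. In that case the critical point reaches
zero in two steps, and Lemma 1 fails. In Theorem 1 the structure
functions are averaged over the shifts, and we have not treated
single realizations.

Finally, Theorem 2 does not take $\delta\to0$ at fixed $K$. Positive
metric entropy of the standard map at large $K$ has recently been
established \cite{entropy}, but elliptic islands still occur for
many large parameters \cite{duarte}. Parcels trapped in them do not
sample the prey uniformly, and they may control the scaling below
the range (\ref{window}).

\end{document}
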